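\documentclass[11pt]{article}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{Ramsey goodness of loose trees, and where it fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chv\'atal proved that every tree is Ramsey good for every complete graph. Budden and Penland conjectured that, likewise, every $k$-uniform loose tree is Ramsey good for every complete $k$-uniform hypergraph.

We disprove this conjecture for every $k\ge4$. For $k\ge5$ it fails for all large stars, and for large $k$ the conjectured value can be too small by a factor close to $3/2$.

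In contrast, we show that for every $k\ge 3$ the conjecture holds for all sufficiently large trees of bounded degree. More generally, we determine the Ramsey number of such a tree versus any fixed hypergraph $H$ up to an additive constant, and we show that the tree is $H$-good as soon as it has enough leaves. This extends a theorem of Boyadzhiyska and Lo on loose paths.
\end{abstract}

\section{Introduction}

For $k$-uniform hypergraphs (\emph{$k$-graphs}) $T$ and $H$, the \emph{Ramsey number} $R(T,H)$ is the least $N$ for which every red/blue-colouring of the complete $k$-graph $K_N^{(k)}$ contains a red $T$ or a blue $H$. Let $\chi(H)$ be the least number of colours in a vertex-colouring of $H$ with no monochromatic edge, and let $\sigma(H)$ be the least size of a colour class in such a colouring with $\chi(H)$ colours. If $T$ is connected and $v(T)\ge\sigma(H)$, then a disjoint union of red cliques shows that
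\begin{equation}\label{eq:burr}
R(T,H)\ge(\chi(H)-1)(v(T)-1)+\sigma(H).
\end{equation}
This construction is due to Burr~\cite{Burr}. Following Burr and Erd\H{o}s~\cite{BE}, we call $T$ \emph{$H$-good} if equality holds.

For graphs, trees are the standard examples. Chv\'atal~\cite{Chv} proved that every tree is $K_n$-good for every $n$. Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS} proved that large trees of bounded degree are $H$-good for every fixed $H$; quantitative versions appear in~\cite{BPS,MPY}.

Less is known for hypergraphs. A $k$-uniform \emph{loose tree} is obtained from one edge by repeatedly adding an edge that has exactly one vertex in common with the union of the earlier ones. With $t$ edges, it has $(k-1)t+1$ vertices. It is a \emph{star} if all its edges share a vertex. Budden and Penland proposed the following extension of Chv\'atal's theorem and verified it in several special cases.

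\begin{conj}[Budden and Penland~\cite{BP}]\label{conj}
For all $n\ge k\ge2$, every $k$-uniform loose tree is $K_n^{(k)}$-good.
\end{conj}

Write $n-1=q(k-1)+s$ with $0\le s\le k-2$. Then $\chi(K_n^{(k)})=q+1$ and $\sigma(K_n^{(k)})=s+1$. For a loose tree $T$ with $t$ edges, the conjecture therefore says that
\begin{equation}\label{eq:conj}
R(T,K_n^{(k)})=q(k-1)t+s+1.
\end{equation}
Loh~\cite{Loh} proved that every $k$-graph of chromatic number greater than $t$ contains $T$. This gives $R(T,K_n^{(k)})\le t(n-1)+1$, which confirms~\eqref{eq:conj} when $s=0$. Tight trees behave quite differently; see~\cite{Nie}.

Hypergraph Ramsey goodness has also been studied by Balogh, Clemen, Skokan, and Wagner~\cite{BCSW} and by Boyadzhiyska and Lo~\cite{BL}. The latter authors determined the Ramsey number of a long loose path versus any fixed $k$-graph up to an additive constant. Their result implies~\eqref{eq:conj} for paths that are long in terms of $n$. We adapt their method to trees, and we show that some restriction on the tree is needed.

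\subsection{Results}

\subsubsection{Counterexamples}

Our first result settles Conjecture~\ref{conj} in the negative. To our knowledge, no counterexample was previously known.

\begin{thm}\label{thm:false}
Conjecture~\ref{conj} is false for every $k\ge4$. More precisely, the following hold.
\begin{enumerate}[label=\normalfont(\alph*)]
\item The $4$-uniform loose path with two edges is not $K_n^{(4)}$-good for any $n\ge5$ with $n\not\equiv1\pmod3$.
\item If $k\ge5$, $t\ge2k$, and $n\ge2k-2$ is divisible by $k-1$, then the $k$-uniform star with $t$ edges is not $K_n^{(k)}$-good.
\end{enumerate}
\end{thm}

For $k\ge6$, even the leading term of~\eqref{eq:conj} is wrong, and a single vertex of high degree is enough to cause this.

\begin{prop}\label{prop:degree}
Let $n-1=q(k-1)+s$, where $q\ge1$ and $k/2\le s\le k-2$. Every $k$-uniform loose tree $T$ with $t$ edges and maximum degree $\Delta$ satisfies
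\[
R(T,K_n^{(k)})>(q-1)(k-1)t+\lfloor 3s/2\rfloor\Delta .
\]
\end{prop}

For a star and $n=2k-2$, this bound is $(\lfloor3k/2\rfloor-3)t$, whereas the conjectured value is $(k-1)(t+1)$.

\subsubsection{Trees of bounded degree}

A \emph{leaf edge} of a $k$-uniform loose tree $T$ is an edge with at least $k-1$ vertices of degree one. Let $\lambda(T)$ be the maximum number of pairwise disjoint leaf edges. As in~\cite{BL}, let $\tau(k,\alpha)$ be the maximum order of a $k$-graph that has no independent set of size $\alpha$ and no two edges meeting in exactly one vertex. We need only the bound
\begin{equation}\label{eq:tau}
\tau(k,\alpha)\le2\alpha-2,
\end{equation}
which is proved in~\cite{BL} for $\alpha\ge k\ge 2$ (by an argument of Das) and is trivial for $\alpha<k$.

\begin{thm}\label{thm:upper}
Let $k\ge3$ and $\Delta\ge1$, and let $H$ be a $k$-graph with $\chi(H)=\chi$ and $\sigma(H)=\sigma$. There exists $m_0=m_0(k,\Delta,H)$ such that every $k$-uniform loose tree $T$ with $m\ge m_0$ vertices and maximum degree at most $\Delta$ satisfies
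\[
R(T,H)\le(\chi-1)(m-1)+\max\{\sigma,\ \tau(k-1,\sigma)+1-(k-1)\lambda(T)\}.
\]
\end{thm}

A long loose path has $\lambda=2$, and in that case we recover the theorem of Boyadzhiyska and Lo. Combining Theorem~\ref{thm:upper} with~\eqref{eq:burr} and~\eqref{eq:tau} gives the following.

\begin{cor}\label{cor:good}
In the setting of Theorem~\ref{thm:upper}, the tree $T$ is $H$-good whenever $\sigma\le(k-1)\lambda(T)+1$. In particular, for all $n\ge k\ge3$ and $\Delta$, every sufficiently large $k$-uniform loose tree of maximum degree at most $\Delta$ is $K_n^{(k)}$-good.
\end{cor}

The construction used for paths in~\cite{BL} also shows that Theorem~\ref{thm:upper} is best possible for every tree whose leaf edges are pairwise disjoint.

\begin{prop}\label{prop:sharp}
Let $k\ge3$, $\chi\ge2$, $\sigma\ge1$, and $h>\chi k+2\sigma$. Let $H$ have $\chi-1$ vertex classes of size $h$ and one of size $\sigma$, its edges being all $k$-sets not contained in a class. If $T$ is a $k$-uniform loose tree with $m>k$ vertices and $L$ leaf edges, then
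\[
R(T,H)\ge(\chi-1)(m-1)+\tau(k-1,\sigma)+1-(k-1)L.
\]
\end{prop}

The main idea behind Theorem~\ref{thm:upper} comes from~\cite{BL}. There, red cliques are joined into \emph{clique chains}, and the freedom to rearrange a path inside a clique is used to absorb further vertices. We use a branching version of these chains, which we call clique trees.

The new difficulty lies in building them. A path can leave a clique along a single edge, but a tree may be unable to. For instance, every red edge through a vertex might contain further vertices of the same clique, and the branches growing from those vertices are left behind. We show that the part left behind can be kept to size $m^{1-c}$, for some $c>0$, and we accommodate it in sets that we call cores.

We also use two standard devices from the graph case: an induction on $\chi$ that rules out sets with small neighbourhoods, and the dichotomy between leaves and bare paths (see, for example,~\cite{PS,BPS,MPY}).

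\subsection{Notation}

We identify a colouring with its red $k$-graph $G$, and write $\alpha(G)$ for the independence number. We say that $G$ is \emph{$T$-free} if it contains no copy of $T$. A \emph{clique} is a vertex set all of whose $k$-subsets are edges.

A \emph{loose path} is a sequence of edges in which consecutive edges share exactly one vertex and all other pairs are disjoint. Its \emph{ends} are two distinct specified vertices of degree one, one in the first edge and one in the last. The distance between two vertices of a loose tree is the number of edges on the loose path with these ends.

Disjoint sets $A_1,\dots,A_j\subseteq V(G)$ are \emph{separated} if every edge contained in their union lies inside a single $A_i$. Note that if $A$ and $U$ are separated, and $A_1,\dots,A_j\subseteq U$ are separated, then $A,A_1,\dots,A_j$ are separated.

\paragraph{Organisation of the paper}
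Section~\ref{sec:lower} contains the proofs of Theorem~\ref{thm:false} and Propositions~\ref{prop:degree} and~\ref{prop:sharp}. In Section~\ref{sec:tools} we prove an embedding lemma for clique trees, and in Section~\ref{sec:upper} we use it to prove Theorem~\ref{thm:upper}. Section~\ref{sec:conclusion} lists the questions that remain.

\section{Lower bound proofs}\label{sec:lower}

\subsection{Trees versus cliques}

To prove that $R(T,K_n^{(k)})>N$, we need a $T$-free $k$-graph on $N$ vertices with independence number less than $n$. If $T$ has $t$ edges, then adding a disjoint clique of order $(k-1)t$ keeps a $k$-graph $T$-free and raises its independence number by $k-1$. In this subsection we may therefore assume that $q=1$, that is, $n=k+s$.

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Put $c_1=c_2=\lfloor s/2\rfloor$ and $c_3=\lceil s/2\rceil$. These numbers are positive, any two of them sum to at most $s$, and their total is $\lfloor3s/2\rfloor$. Take disjoint sets $V_1,V_2,V_3$ with $|V_i|=c_i\Delta$. Let the edges of $G$ be the $k$-subsets of $V_1\cup V_2\cup V_3$ that meet each $V_i$ either in no vertices or in more than $c_i$ vertices.

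An edge through $v\in V_i$ contains at least $c_i$ of the $c_i\Delta-1$ other vertices of $V_i$. So $G$ has no star with $\Delta$ edges, and hence is $T$-free.

Now consider a set of $k+s$ vertices, $x_i$ of which lie in $V_i$. Call $i$ \emph{large} if $x_i>c_i$. Some index is large, since $\lfloor3s/2\rfloor<k+s$. If only $i$ is large, then $x_i\ge k$, and the set contains an edge inside $V_i$.

Otherwise there are distinct large indices $i,j$ with $x_i+x_j\ge k$. When exactly two indices are large, this follows from $c_3\le s$. When all three are large, it follows from $2(k+s)/3\ge k$. Since $(c_i+1)+(c_j+1)\le s+2\le k$, the set contains an edge with more than $c_i$ vertices in $V_i$, more than $c_j$ in $V_j$, and no others. Thus $\alpha(G)<k+s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
For (a), we have $s\in\{1,2\}$, and the conjectured value is $s+7$. Let $G$ consist of the affine planes of $\mathbb F_2^3$, together with $s-1$ isolated vertices. Two distinct planes share zero or two points, so $G$ has no loose path with two edges. Any five points of $\mathbb F_2^3$ are affinely dependent, so four of them sum to zero and form a plane. Hence $\alpha(G)\le s+3=n-1$, while $v(G)=s+7$.

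For (b), we have $s=k-2$, and the conjectured value is $(k-1)t+k-1$. If $k\ge6$, then $\lfloor3s/2\rfloor\ge k$. Proposition~\ref{prop:degree} then shows that the Ramsey number exceeds $kt$, which suffices.

It remains to treat $k=5$, where $n=8$ and the conjectured value is $4t+4$. Take disjoint sets $V_1,V_2,V_3,V_4$ of sizes $t,t,2t-1,5$, so that there are $4t+4$ vertices in all. A $5$-set with $y_i$ vertices in $V_i$ is an edge of $G$ if $y_1\ne1$, $y_2\ne1$, and one of the following holds:
\[
y_3=0;\qquad y_3\ge3\text{ and }y_4\ne1;\qquad (y_3,y_4)=(2,3).
\]

Suppose that $G$ contains a star with $t$ edges and centre $v$.
\begin{itemize}
\item If $v\in V_1\cup V_2$, then each edge of the star contains another vertex from the part of $v$. There are only $t-1$ such vertices.
\item If $v\in V_3$, then at most one edge of the star has $(y_3,y_4)=(2,3)$, because $|V_4|=5$. The star therefore uses at least $2(t-1)+1$ other vertices of $V_3$. There are only $2t-2$.
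\item If $v\in V_4$, then at most four edges of the star contain another vertex of $V_4$. Each remaining edge has four vertices in $V_1\cup V_2$. So $t\le4+t/2$, whereas $t\ge10$.
\end{itemize}
Hence there is no such star.

Finally, consider an $8$-set with $x_i$ vertices in $V_i$. If $x_3\ge5$, it contains an edge inside $V_3$. If $x_3\in\{3,4\}$, then $x_i\ge2$ for some $i\ne3$, and we take three vertices from $V_3$ and two from $V_i$. So suppose that $x_3\le2$, and hence $x_1+x_2+x_4\ge6$. By symmetry, assume that $x_1\ge x_2$.
\begin{itemize}
\item If $x_2\ge2$, take two vertices from each of $V_1$ and $V_2$, and one further vertex outside $V_3$.
\item If $x_1\ge2>x_2$, then $x_1+x_4\ge5$. Take five vertices from $V_1\cup V_4$, at least two of them in $V_1$.
\item If $x_1\le1$, then either $x_4=5$, or $x_4=4$ and $x_3=2$. Take $V_4$ in the first case, and an edge with $(y_3,y_4)=(2,3)$ in the second.
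\end{itemize}
In every case we obtain an edge, so $\alpha(G)\le7$.
\end{proof}

\subsection{Trees versus general hypergraphs}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take disjoint sets $V_1,\dots,V_\chi$, where $|V_i|=m-1$ for $i\le\chi-2$, $|V_{\chi-1}|=m-1-(k-1)L$, and $|V_\chi|=\tau(k-1,\sigma)$. Let $J$ be a $(k-1)$-graph on $V_\chi$ as in the definition of $\tau$. The red edges are the $k$-sets inside some $V_i$ with $i<\chi$, and the sets $f\cup\{x\}$ with $f\in E(J)$ and $x\in V_{\chi-1}$.

A red copy of $T$ would lie in $V_{\chi-1}\cup V_\chi$. No two edges of $J$ meet in exactly one vertex, so all vertices of the copy in $V_\chi$ have degree one. Thus only leaf edges meet $V_\chi$, and the copy has at most $|V_{\chi-1}|+(k-1)L<m$ vertices, a contradiction.

In a blue copy of $H$, each class of size $h$ has at least $k-1$ vertices in some $V_i$ with $i<\chi$, by~\eqref{eq:tau}. No other class can then meet this $V_i$. The large classes thus account for all of $V_1,\dots,V_{\chi-1}$, and the class of size $\sigma$ lies in $V_\chi$. It contains an edge of $J$, which extends to a red edge of the copy, again a contradiction.
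\end{proof}

\section{Tools}\label{sec:tools}

Throughout this section, $k\ge3$, $h\ge1$, and $a,D\ge k$ are fixed, and $G$ is a $k$-graph with $\alpha(G)<a$.

\subsection{Bottlenecks and cores}

We first describe the obstruction that our embedding procedure may encounter.

\begin{mydef}
A \emph{bottleneck} in $G$ is a pair of sets $A\subseteq B\subseteq V(G)$ such that $|A|=h$ and the sets $A$ and $V(G)\setminus B$ are separated. Its \emph{order} is $|B|$.
\end{mydef}

Let $F\subseteq B\subseteq V(G)$. An \emph{exit} at $z\in F$ is an edge that contains $z$, meets $V(G)\setminus B$, and avoids $B\setminus F$. We call $z$ \emph{$d$-blocked} for $(F,B)$ if some set of at most $d$ vertices, not containing $z$, meets every exit at $z$.

\begin{lem}\label{lem:blocked}
If at least $h(2d+1)$ vertices are $d$-blocked for $(F,B)$, then $G$ has a bottleneck of order at most $|B|+hd$.
\end{lem}

\begin{proof}
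For each blocked vertex $z$, let $Z_z$ be a set as in the definition. Join two blocked vertices $z,z'$ if $z'\in Z_z$ or $z\in Z_{z'}$. The resulting graph is $2d$-degenerate, so it has an independent set $A$ of size $h$.

Put $B'=B\cup\bigcup_{z\in A}Z_z$. An edge inside $A\cup(V(G)\setminus B')$ that meets both sets would be an exit at some $z\in A$ avoiding $Z_z$. So $(A,B')$ is a bottleneck.
\end{proof}

\begin{mydef}
An \emph{$f$-core} is a nonempty set $F\subseteq V(G)$ with the following property. For every $x\in F$ and every set $Z\not\ni x$ of at most $f$ vertices, $F\setminus Z$ contains a clique of order $D$ through $x$.
\end{mydef}

\begin{lem}\label{lem:cores}
Let $\rho=R(K_D^{(k)},K_a^{(k)})$. Every subset of $V(G)$ can be partitioned into $f$-cores of size at most $\rho(f+1)$ and a remainder of size less than $\rho(f+1)$.
\end{lem}

\begin{proof}
It is enough to find an $f$-core in every set $U$ of size $\rho(f+1)$. Suppose there is none. Then we can list $U$ as $x_1,x_2,\dots$ so that, for each $i$, some set $Z_i\not\ni x_i$ of size at most $f$ meets every clique of order $D$ through $x_i$ in $\{x_i,x_{i+1},\dots\}$.

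Repeatedly select the first remaining vertex $x_i$, and then remove $\{x_i\}\cup Z_i$ from the list. At least $\rho$ vertices are selected, so they contain a clique of order $D$. If $x_i$ is the first vertex of this clique, then the clique avoids $Z_i$, a contradiction.
\end{proof}

\subsection{Clique trees}

\begin{mydef}
A \emph{clique tree} is a union of complete $k$-graphs, called \emph{blocks}, each of order at least $k$, such that
\begin{enumerate}[label=(\alph*)]
\item in some ordering, every block after the first has exactly one vertex in common with the union of the earlier blocks;
\item the blocks of order greater than $k$ are pairwise disjoint.
\end{enumerate}
It is \emph{$D$-bounded} if each vertex shares a block with fewer than $D$ other vertices.
\end{mydef}

The next lemma is the main result of this section.

\begin{lem}\label{lem:embed}
For every $\eps>0$ there exists $n_0=n_0(k,h,a,D,\eps)$ such that the following holds. Let $S$ be a $D$-bounded clique tree on $n\ge n_0$ vertices, and let $G$ be a $k$-graph with $v(G)\ge h$ and $\alpha(G)<a$. Then $G$ contains a copy of $S$ or a bottleneck of order at most $(1+\eps)n$.
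\end{lem}

\begin{proof}
We grow $S$ inside cores, a few levels at a time. In each step, one exit carries a constant fraction of the current branch into a fresh core. A concavity argument will show that this prevents any core from being exhausted.

Suppose that $G$ has no bottleneck of order at most $(1+\eps)n$. Put $d=D^3$, and choose $\theta\in(0,1)$ so close to $1$ that
\[
\mu=d^{1-\theta}(1-1/d)^\theta<1 .
\]
Let $f=\lceil n^{(1+\theta)/2}\rceil$. In this proof, a \emph{core} is an $f$-core of size at most $\rho(f+1)$, and implicit constants depend only on $k,h,a,D$. Since $(A,V(G))$ is a bottleneck for every $h$-set $A$, we have $v(G)>n$. So $G$ contains a core by Lemma~\ref{lem:cores}.

Root $S$ at any vertex. Each block then has a \emph{top} vertex, the one closest to the root, and we regard its other vertices as children of the top. Let $s(v)$ be the number of descendants of $v$, counting $v$ itself.

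During the embedding, some embedded vertices are \emph{active}. No active vertex is a descendant of another, and the unembedded vertices are exactly the proper descendants of the active ones. Each active vertex is mapped into a \emph{reserved} core. The reserved cores are pairwise disjoint, and a core stops being reserved once no active vertex is mapped into it. We begin by mapping the root into a core, reserving that core, and making the root active.

\medskip\noindent\emph{One step.}
Choose an active vertex $v$ with $s(v)$ minimum. Let $F$ be the reserved core containing its image, and let $F'$ be the set of unused vertices of $F$. Apply Lemma~\ref{lem:cores} to the set of vertices that are neither used nor in a reserved core, and call the resulting cores \emph{fresh}. Let $B$ be the set of all vertices outside the fresh cores.

If $s(v)\le d$, we embed all proper descendants of $v$ in $F'$, block by block, and deactivate $v$.

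Otherwise, put $v_0=v$, and for $i=0,1,2$ let $v_{i+1}$ be a child of $v_i$ with $s(v_{i+1})$ maximum. Then $s(v_{i+1})\ge(s(v_i)-1)/(D-1)\ge s(v_i)/D$. The block containing $v_1,v_2$ meets the block containing $v_2,v_3$, so one of the two is a single edge. Choose $j\in\{2,3\}$ such that the block $g$ containing $v_{j-1},v_j$ is an edge, and note that
\begin{equation}\label{eq:heavy}
s(v_j)\ge s(v)/d .
\end{equation}
We embed the first $j$ generations below $v$, which contain fewer than $d$ vertices, in two stages.
\begin{enumerate}[label=(\roman*)]
\item Embed all their blocks other than $g$, from the top down. Map the new vertices to vertices of $F'$ that are not $d$-blocked for $(F',B)$.
\item The image of $v_{j-1}$ is not blocked, so it has an exit avoiding the other vertices used in (i). Map $g$ onto this exit, sending $v_j$ to a vertex outside $B$.
\end{enumerate}
We then reserve the fresh cores met by the exit, activate the vertices of the $j$th generation, and deactivate $v$.

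\begin{clm}\label{clm:invariants}
As long as the steps can be carried out, there are $O(\log n)$ active vertices, and every reserved core contains $O(n^\theta)$ used vertices.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:invariants}]
We show that each interval $[2^i,2^{i+1})$ contains $s(w)$ for at most $d$ active vertices $w$. A step replaces $v$ by at most $d$ vertices, whose values of $s$ sum to less than $s(v)$. The interval containing $s(v)$ thus loses one vertex and gains at most one. The lower intervals were empty, by the choice of $v$, and the higher ones are unaffected. This proves the first assertion.

For a reserved core $F$, let $\Phi(F)$ be the sum of $s(w)^\theta$ over the active vertices $w$ mapped into $F$. When $F$ becomes reserved, it contains fewer than $k$ used vertices, so $\Phi(F)\le kn^\theta$. From then on, only steps whose vertex $v$ is mapped into $F$ affect $F$ or $\Phi(F)$. Each such step uses at most $d$ vertices of $F$.

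If $s(v)\le d$, the step reduces $\Phi(F)$ by at least $1$. Otherwise, it creates at most $d$ active vertices in $F$. By~\eqref{eq:heavy}, their values of $s$ sum to at most $(1-1/d)s(v)$. By concavity, they contribute at most $\mu s(v)^\theta$ to $\Phi(F)$, so $\Phi(F)$ falls by at least $1-\mu$. Hence there are at most $kn^\theta/(1-\mu)$ such steps while $F$ is reserved.
\end{proof}

It remains to check that the next step is always possible. By Claim~\ref{clm:invariants},
\[
|B|+hd\le n+O(f\log n)\le(1+\eps)n .
\]
Lemma~\ref{lem:blocked} therefore shows that fewer than $h(2d+1)$ vertices of $F'$ are blocked. So, throughout the step, at most $O(n^\theta)\le f$ vertices of $F$ are used or blocked. The definition of a core then lets us embed each required block at the image of its top vertex. The process ends when no vertex is active, and at that point $S$ is embedded.
\end{proof}

\section{Upper bound for loose trees}\label{sec:upper}

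We prove Theorem~\ref{thm:upper} in the following form. For $h=v(H)$, the separated sets below contain a blue copy of $H$, so this form implies the original one.

\begin{thm}\label{thm:sep}
Let $k\ge3$, $\chi,\Delta\ge1$, and $h\ge\sigma\ge1$, and let $m$ be sufficiently large. Let $T$ be a $k$-uniform loose tree with $m$ vertices and maximum degree at most $\Delta$. Put
\[
\tau=\tau(k-1,\sigma)\qquad\text{and}\qquad c=\max\{\sigma,\ \tau+1-(k-1)\lambda(T)\}.
\]
Then every $T$-free $k$-graph on at least $(\chi-1)(m-1)+c$ vertices has $\chi$ separated sets, $\chi-1$ of size $h$ and one of size $\sigma$.
\end{thm}

\subsection{Compressing subtrees}

We replace small subtrees of $T$ by slightly smaller cliques, so that Lemma~\ref{lem:embed} has room to work. The missing vertices will be absorbed afterwards.

A \emph{port} of a subtree $S$ of $T$ is a vertex of $S$ that lies in an edge of $T$ outside $S$. To \emph{compress $S$ with deficit $r$}, we delete $r$ non-ports of $S$ and replace the edges of $S$ by a complete $k$-graph on its remaining vertices. A \emph{compression} of $T$ is the result of compressing some vertex-disjoint subtrees. Each subtree that we compress will keep at least $k$ vertices and at least half of its vertices. Every compression is thus a clique tree on at least $m/2$ vertices. In a copy of a compression, the \emph{free set} of $S$ is the image of the remaining non-ports of $S$.

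\begin{fact}\label{fact:restore}
Suppose that $G$ contains a copy, with vertex set $B$, of a compression in which $S$ has deficit $r$ and free set $Q$. Let $S'\subseteq S$ contain no port. Suppose that $S'$ has an embedding into $G[Q\cup(V(G)\setminus B)]$ that
\begin{itemize}
\item uses at least $r$ vertices outside $B$, and
\item maps into $Q$ every vertex of $S'$ that lies in an edge of $S$ outside $S'$.
\end{itemize}
Then we can \emph{restore} $S$, that is, undo its compression in the copy, changing only the images of the non-ports of $S$.
\end{fact}

Indeed, enough vertices of $Q$ remain to accommodate the other non-ports of $S$, and every edge of $S$ outside $S'$ is then mapped into a clique.

Call an edge of $T$ \emph{slim} if it has at least $k-2$ vertices of degree one. A \emph{leaf gadget of deficit $r$} is a subtree that has at least $h+(k+1)r$ non-ports and contains $r$ disjoint slim edges without ports, at least $r/(k-1)$ of which are leaf edges of $T$. A leaf gadget is always compressed with its stated deficit.

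\begin{lem}\label{lem:leaves}
Let $T^\circ$ be obtained from $T$ by compressing disjoint leaf gadgets. If $G$ contains $T^\circ$ and has no bottleneck of order at most $m-1$, then $G$ contains $T$.
\end{lem}

\begin{proof}
We restore the gadgets one at a time. Consider a gadget of deficit $r$ with free set $Q$, and let $B$ be the vertex set of the current copy. Then $|B|\le m-r$ and $|Q|\ge h+kr$.

We choose disjoint edges in $Q\cup(V(G)\setminus B)$, each meeting both sets, until they cover at least $r$ vertices outside $B$. Suppose that the edges chosen so far cover fewer. Let $B'$ be their union with $B$, so that $|B'|\le m-1$, and let $A\subseteq Q$ be an $h$-set avoiding them. Since $(A,B')$ is not a bottleneck, there is a further edge to choose.

We end with at most $r$ edges. At most $\lceil r/(k-1)\rceil$ of them have only one vertex in $Q$, and we assign these to leaf edges of the gadget. The rest have at least two vertices in $Q$, and we assign them to other slim edges among the $r$ given ones. We can map each assigned edge so that its vertices of degree greater than one go to $Q$. Fact~\ref{fact:restore} now applies.
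\end{proof}

A \emph{bare path} in $T$ is a loose path whose ports are exactly its two ends.

\begin{lem}\label{lem:gadgets}
Given $k,\Delta,h,\sigma$, and $M\ge1$, there exist $\gamma>0$ and $C$ such that the following holds for large $m$. Every $T$ as in Theorem~\ref{thm:sep} contains disjoint leaf gadgets, each with at most $C$ vertices, whose total deficit $\ell$ satisfies one of the following.
\begin{enumerate}[label=\normalfont(\alph*)]
\item We have $\ell\ge\gamma m$.
\item We have $\ell\ge\min\{\sigma,(k-1)\lambda(T)\}$, and $T$ contains at least $\gamma m$ bare paths with $M$ edges that are disjoint from each other and from the gadgets.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ have $t$ edges and $L$ leaf edges. Consider the incidence tree whose nodes are the edges of $T$ and the vertices of $T$ of degree at least two. It has $L$ leaves, and hence fewer than $L$ nodes of degree at least three. In particular, fewer than $L$ edges of $T$ are not slim.

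Deleting the leaves and the nodes of degree at least three leaves at most $2L$ paths. Together they contain at least $t-2L$ edges of $T$. A path containing $x$ edges of $T$ yields $\lfloor(x-1)/(M+1)\rfloor$ disjoint bare paths with $M$ edges, if we skip one edge at each end and between consecutive pieces. So $T$ has at least $t/(M+1)-3L$ disjoint bare paths with $M$ edges.

For $X\subseteq V(T)$, let $T(X,j)$ be the subforest formed by the edges that contain a vertex at distance less than $j$ from $X$. It has at most $|X|(k\Delta)^j$ vertices, and no vertex at distance less than $j$ from $X$ is a port of its component.

Put $j_1=h+k+1$ and $K=(k\Delta)^{2j_1}$. If $v$ is a vertex of degree one in a leaf edge, then $T(\{v\},j_1)$ is a leaf gadget of deficit one. Choosing such vertices greedily at distances greater than $2j_1$, we find at least $L/K$ disjoint gadgets of this kind. If $L\ge t/(6M+6)$, this gives (a).

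Assume now that $L<t/(6M+6)$. Then there are at least $t/(2M+2)$ disjoint bare paths with $M$ edges. It thus suffices to find gadgets as in (b) whose total size is bounded. If $L\ge K\sigma$, we take $\sigma$ of the gadgets above.

If $L<K\sigma$, choose $\lambda(T)$ disjoint leaf edges, and let $X$ contain one vertex from each. Let $j_2$ be large in terms of $k$, $h$, and $K\sigma$. Consider a component $S$ of $T(X,j_2)$, and let $\lambda_S\ge1$ be the number of chosen leaf edges in $S$. Since $m$ is large, $S$ contains a loose path with $j_2-1$ edges and no ports. At most $3L$ edges of this path either are not slim or meet a chosen leaf edge. Hence at least $(j_2-1-3L)/2$ of its edges are slim, pairwise disjoint, and disjoint from the chosen leaf edges. So $S$ is a leaf gadget of deficit $(k-1)\lambda_S$. These deficits sum to $(k-1)\lambda(T)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}

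We first outline the argument. Induction on $\chi$ excludes small bottlenecks, so leaf gadgets can always be restored. This finishes the proof when $T$ has linearly many leaf edges. Otherwise we also compress many bare paths, and try $\chi-1$ times to restore them. Each failed attempt leaves a set that is cut off from almost all unused vertices. If many vertices are left over at the end, we have the required separated sets. If few are left over, we finish with the argument that~\cite{BL} uses for paths.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The case $\chi=1$ is trivial, since $c\ge\sigma$. Let $\chi\ge2$, and suppose that $G$ is a $T$-free $k$-graph on $N\ge(\chi-1)(m-1)+c$ vertices without the required separated sets. Set
\[
a=\chi h+k,\qquad r=\sigma+\chi ka,\qquad M=20r+h+2^\sigma .
\]
A large independent set can be split into separated sets, so $\alpha(G)<a$.

Moreover, $G$ has no bottleneck $(A,B)$ of order at most $m-1$. Otherwise, the induction hypothesis would give $\chi-1$ separated sets in $V(G)\setminus B$, to which we could add $A$.

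Apply Lemma~\ref{lem:gadgets}, and let $T^\circ$ be obtained by compressing the resulting gadgets. It has $m^\circ=m-\ell$ vertices, and $G$ is $T^\circ$-free by Lemma~\ref{lem:leaves}. All compressions in this proof are $D$-bounded for some $D$ independent of $m$, and we use Lemma~\ref{lem:embed} with $\eps=\gamma/2$.

In case (a) of Lemma~\ref{lem:gadgets}, we have $(1+\eps)m^\circ\le m-1$. Lemma~\ref{lem:embed} then gives a copy of $T^\circ$, a contradiction.

So case (b) holds. By~\eqref{eq:tau} and the definition of $c$, we have $\ell+c\ge\tau+1$, and hence
\begin{equation}\label{eq:N}
N\ge(\chi-1)(m^\circ-1)+\tau+1 .
\end{equation}
Let $P_1,\dots,P_p$ be the given bare paths, where $p\ge\gamma m$. Let $T^*$ be obtained from $T^\circ$ by compressing each of them with deficit $r$. Then
\begin{equation}\label{eq:star}
(1+\eps)v(T^*)\le m^\circ-\gamma m/2\le m^\circ-1-r .
\end{equation}

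For disjoint sets $Q,O\subseteq V(G)$, a \emph{$(Q,O)$-ear} is a loose path with at most three edges that lies in $Q\cup O$, meets $O$, and has both ends in $Q$.

\begin{clm}\label{clm:ear}
Suppose there is no $(Q,O)$-ear. Then every edge inside $Q\cup O$ that meets both sets has exactly one vertex in $Q$. Moreover, there is a set $X$ with $|X|<ka$ such that $Q\setminus X$ and $O\setminus X$ are separated.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:ear}]
Such an edge with two vertices in $Q$ would itself be an ear. Now take a maximal family of disjoint edges inside $Q\cup O$ that meet both sets. If it has at least $a$ members, choose a vertex of $O$ from each. The chosen vertices span an edge, which forms an ear together with two members of the family. So the family has fewer than $a$ members, and we let $X$ be their union.
\end{proof}

We now choose sets $A_i,B_i,X_i$ for $i=1,\dots,\chi-1$, in successive rounds. Write
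\[
O_i=V(G)\setminus(B_1\cup\dots\cup B_i),\qquad U_i=O_i\setminus(X_1\cup\dots\cup X_i),
\]
with $O_0=U_0=V(G)$. We will ensure that
\begin{enumerate}[label=(\roman*)]
\item $B_i\subseteq O_{i-1}$, $|B_i|\le m^\circ-1$, and $|X_i|<ka$;
\item $A_i\subseteq B_i\cap U_{i-1}$, $|A_i|=h$, and the sets $A_i$ and $U_i$ are separated.
\end{enumerate}

In round $i$, we have $|U_{i-1}|\ge m^\circ-1-\chi ka\ge h$ by~\eqref{eq:N}. Apply Lemma~\ref{lem:embed} to $G[U_{i-1}]$ and $T^*$. If it gives a bottleneck, call it $(A_i,B_i)$ and put $X_i=\emptyset$. In that case $|B_i|\le m^\circ-1-r$ by~\eqref{eq:star}.

Otherwise we have a copy of $T^*$ in $G[U_{i-1}]$. Working in $G[O_{i-1}]$, we try to restore $P_1,\dots,P_p$ in this order. To restore $P_j$, we greedily choose disjoint $(Q,O)$-ears, where $Q$ is the free set of $P_j$ and $O$ is the set of vertices of $O_{i-1}$ outside the current copy. We stop once the ears cover at least $r$ vertices of $O$. At that point there are at most $r$ ears. Since $M\ge4r+1$, we can assign them to disjoint subpaths of $P_j$ of the same lengths that contain no port. Fact~\ref{fact:restore} then restores $P_j$.

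As $G$ is $T^\circ$-free, the greedy choice must get stuck at some $P_j$. Let $B_i$ be the union of the current copy and the ears chosen so far for $P_j$. Let $Q_i$ be the part of the free set of $P_j$ not covered by these ears. Then $Q_i\subseteq U_{i-1}$, there is no $(Q_i,O_i)$-ear, and
\begin{align}
|B_i|&\le m^\circ-1-r(p-j),\label{eq:B}\\
|Q_i|&\ge(k-1)M-1-r-3kr\ge(k-1)(M-6r).\label{eq:Q}
\end{align}
In particular, $|Q_i|\ge h+ka+2^\sigma$. Let $X_i$ be given by Claim~\ref{clm:ear} for $(Q_i,O_i)$, and let $A_i$ be any $h$-subset of $Q_i\setminus X_i$. This completes round $i$.

By (ii), the sets $A_1,\dots,A_{\chi-1},U_{\chi-1}$ are separated, so $|U_{\chi-1}|<\sigma$. Put $W=O_{\chi-1}$. By (i) and~\eqref{eq:N},
\[
r>|W|\ge\tau+1+\sum_{i=1}^{\chi-1}(m^\circ-1-|B_i|).
\]
Every term of the sum is nonnegative. Hence $|W|\ge\tau+1$, and $|B_i|>m^\circ-1-r$ for each $i$. So no round produced a bottleneck and, by~\eqref{eq:B}, every round got stuck at the same path $P_p$.

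\begin{clm}\label{clm:cross}
For $i\ne j$, no loose path with at most two edges inside $W\cup Q_1\cup\dots\cup Q_{\chi-1}$ has one end in $Q_i$ and the other in $Q_j$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:cross}]
Suppose that $P$ is such a path. Deleting the edges and non-ports of $P_p$ splits $T^\circ$ into two parts, each containing one end of $P_p$. Take the copy of the first part from round $i$ and the copy of the second part from round $j$. These copies are disjoint, and they avoid $W\cup Q_1\cup\dots\cup Q_{\chi-1}$.

The image of the first end of $P_p$ forms a clique with $Q_i$, and the image of the second end forms a clique with $Q_j$. By~\eqref{eq:Q}, both $Q_i$ and $Q_j$ have at least $(k-1)M/2$ vertices outside $P$. So we can extend $P$ inside these two cliques, by at most $M/2$ edges on each side, to a loose path with exactly $M$ edges whose ends are the two images. This gives a copy of $T^\circ$, a contradiction.
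\end{proof}

Let $W'\subseteq W$ have size $\tau+1$, and put $Q=Q_1\cup\dots\cup Q_{\chi-1}$. Consider an edge inside $W'\cup Q$ that does not lie in one of the sets $W',Q_1,\dots,Q_{\chi-1}$. By Claim~\ref{clm:cross}, it meets exactly one $Q_i$. Since $W\subseteq O_i$, Claim~\ref{clm:ear} shows that it has the form $f\cup\{x\}$, with $f\subseteq W'$ and $x\in Q$.

Let $J$ be the $(k-1)$-graph on $W'$ whose edges are the sets $f$ for which there are at least two such vertices $x$. Suppose that two edges of $J$ meet in exactly one vertex. Extending them by distinct vertices of $Q$ gives a loose path with two edges and both ends in $Q$. This path is a $(Q_i,O_i)$-ear for some $i$, or it contradicts Claim~\ref{clm:cross}; neither is possible. By the definition of $\tau$, the $(k-1)$-graph $J$ therefore has an independent set $Y$ of size $\sigma$.

Each $(k-1)$-subset of $Y$ forms an edge with at most one vertex of $Q$. Delete these vertices, of which there are at most $2^\sigma$, and choose an $h$-subset of what remains of each $Q_i$. Together with $Y$, these sets are separated. This contradiction completes the proof.
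\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

We have shown that Conjecture~\ref{conj} fails in every uniformity $k\ge4$, and that it holds for large trees of bounded degree. Our results do not decide the $3$-uniform case for small trees or for trees of large degree. For $k=4$, our counterexample has only two edges, and we do not know whether there are arbitrarily large ones.

For $k\ge5$, there is a wide gap between the bounded degrees in Corollary~\ref{cor:good} and the linear degrees in our constructions. It would be interesting to know whether, for fixed $k$ and $n$, all large loose trees with $t$ edges and maximum degree $o(t)$ are $K_n^{(k)}$-good. Our proof needs linearly many gadgets of bounded size, so it does not apply to such trees in general. A related problem is to find the asymptotic value of $R(T,K_n^{(k)})$ when $T$ is a large star. Proposition~\ref{prop:degree} and Loh's theorem give lower and upper bounds.

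Finally, the size of the tree in Corollary~\ref{cor:good} depends on $n$, because we use Ramsey's theorem to find cliques. Is every loose tree that is large in terms of $k$ and its maximum degree $K_n^{(k)}$-good for all $n$ simultaneously?

\end{document}
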